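\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bx}{\boldsymbol{x}}
\newcommand{\Bo}{\boldsymbol{\omega}}
\newcommand{\BA}{\boldsymbol{A}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\BV}{\boldsymbol{V}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\bu}{\overline{\boldsymbol{u}}}
\newcommand{\tu}{\widetilde{\boldsymbol{u}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Liouville-type theorems]{Liouville-type theorems for the Navier-Stokes system: helical flows with optimal growth and periodic flows without symmetry}
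\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Liouville-type theorems for Navier-Stokes flows which are periodic in one direction. First, we show that a helically symmetric steady flow in $\R^3$ with sublinear growth is constant, and that this growth condition is optimal. In fact, every helically symmetric or periodic axisymmetric ancient solution with small linear growth is a rigid motion. Second, with no symmetry assumption, we show that a bounded steady flow in $\R^2\times\mathbb T$ is constant if its axial velocity tends to zero at infinity. In particular, the only steady flow in $\R^2\times\mathbb T$ vanishing at infinity is zero. Finally, every bounded D-solution in a slab with full slip boundary conditions is constant. The proofs rest on a monotonicity formula and on a stable maximum principle for the head pressure of the averaged flow.
\end{abstract}

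\maketitle

\section{Introduction and Main Results}

An entire harmonic function with sublinear growth is constant, and affine functions show that no faster growth can be allowed. We look for statements of this kind for the steady incompressible Navier-Stokes system
\begin{equation}\label{SNS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla P=0,\qquad \nabla\cdot\Bu=0,
\end{equation}
and, more generally, for ancient solutions, that is, solutions of
\begin{equation}\label{NS}
\partial_t\Bu-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla P=0,\qquad \nabla\cdot\Bu=0\qquad\text{in }\R^3\times(-\infty,0].
\end{equation}
Here $\Bu$ is the velocity and $P$ is the pressure. We use cylindrical coordinates $(r,\theta,z)$ and write $\Bu=u^r\Be_r+u^\theta\Be_\theta+u^z\Be_z$. A component is called axisymmetric if it is independent of $\theta$, and $\Bu$ is axisymmetric if all three components are. Limits as $r\to\infty$ are always uniform in $\theta$ and $z$.

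Solutions of \eqref{SNS} with finite Dirichlet integral, called D-solutions, go back to Leray \cite{Leray}. In $\R^2$ they are constant \cite{GW}. In $\R^3$ it is not known whether a D-solution vanishing at infinity is zero, see \cite[Remark X.9.4]{Galdi}. Bounded ancient solutions were classified by Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} in the plane and in the axisymmetric class without swirl. Versions allowing sublinear growth are in \cite{LZZ,PL}. With swirl, Lei, Ren and Zhang \cite{LRZ} proved that a bounded mild axisymmetric ancient solution is constant if it is periodic in $z$ and $ru^\theta$ is bounded.

Let $R_\vartheta$ be the rotation by the angle $\vartheta$ about the $z$-axis. A field $\Bu$ is helically symmetric with pitch $\kappa\ne0$ if
\[
\Bu(R_\vartheta\Bx+\kappa\vartheta\Be_z)=R_\vartheta\Bu(\Bx)\qquad\text{for all }\vartheta\in\R .
\]
By scaling we take $|\kappa|=\frac1{2\pi}$, so that $\Bu$ is defined on $\Omega=\R^2\times\mathbb T$, where $\mathbb T=\R/\mathbb Z$. Han, Wang and Xie \cite[Theorem 1.1]{HWX} proved that a bounded helically symmetric solution of \eqref{SNS} is constant. Our first result replaces boundedness by the optimal growth condition, allows dependence on time, and asks for symmetry only of the average
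\[
\bu=\int_0^1\Bu\,dz .
\]
This average is axisymmetric whenever $\Bu$ is helically symmetric or axisymmetric.

\begin{theorem}\label{th1}
There is an absolute constant $\varepsilon_0>0$ such that the following holds. Let $(\Bu,P)$ be a smooth solution of \eqref{NS}, where $\Bu$ has period $1$ in $z$.
\begin{enumerate}
\item[(i)] If $\bu$ is axisymmetric and
\begin{equation}\label{growth}
\limsup_{r+|t|\to\infty}\frac{|\Bu(\Bx,t)|}{r+\sqrt{|t|}}<\varepsilon_0,
\end{equation}
then $\Bu=a\,r\Be_\theta+b(t)\Be_z$ for a constant $a$ and a function $b$.
\item[(ii)] If $\overline{u^r}$ or $\overline{u^\theta}$ is axisymmetric and $|\Bu|\le C(1+r+\sqrt{|t|})^\nu$ for some $\nu\in[0,1)$, then $\Bu=b(t)\Be_z$.
\end{enumerate}
In particular, a smooth helically symmetric solution of \eqref{SNS} in $\R^3$ with $|\Bu|=o(r)$ is a constant vector $(0,0,C)$.
\end{theorem}

The rotation $r\Be_\theta$ is a helically symmetric steady flow, so $o(r)$ cannot be replaced by $O(r)$ in the last assertion. For bounded mild solutions $b$ is constant. Hence Theorem \ref{th1} also removes the assumption on $ru^\theta$ from \cite{LRZ}.

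We turn to steady flows without symmetry. The Liouville problem for D-solutions in $\Omega$ was solved for axisymmetric flows in \cite{CPZ,CPZZ}, and for bounded flows with axisymmetric swirl velocity in \cite{Pan}. Integral criteria were given in \cite{Tsai}. Bang, Gui, Wang and Xie \cite[Theorem 1.4]{BGWX} showed that a bounded steady flow in $\Omega$ is constant if $u^r$ or $u^\theta$ is axisymmetric, if $ru^r\to0$, or if $\|\Bu\|_{L^\infty}<2\pi$. Our second result needs no symmetry, no rate of decay and no smallness of the velocity. Below, $\D(\Bu)$ is the symmetric part of $\nabla\Bu$ and $|\D(\Bu)|$ is its operator norm.

\begin{theorem}\label{th2}
A bounded smooth solution $\Bu$ of \eqref{SNS} in $\R^2\times\mathbb T$ is constant if one of the following conditions holds:
\begin{enumerate}
\item[(a)] $u^z\to0$ as $r\to\infty$;
\item[(b)] $\overline{u^z}\to0$ as $r\to\infty$, and $\limsup_{r\to\infty}|\D(\bu)|<4\pi^2$.
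\end{enumerate}
In particular, a smooth solution in $\R^2\times\mathbb T$ which tends to zero at infinity is identically zero.
\end{theorem}

The last assertion answers the periodic version of the Liouville problem for D-solutions vanishing at infinity, and it does not use the finiteness of the Dirichlet integral.

Both theorems apply to the slab $\R^2\times(0,1)$ with the full slip boundary conditions
\begin{equation}\label{slip}
u^3=\partial_{x_3}u^1=\partial_{x_3}u^2=0\qquad\text{at }x_3=0\text{ and }1 .
\end{equation}

\begin{theorem}\label{th3}
Let $\Bu$ be a smooth solution of \eqref{SNS} and \eqref{slip} in $\R^2\times[0,1]$.
\begin{enumerate}
\item[(i)] Suppose that $\Bu$ is bounded. If $\Bu$ is a D-solution, or if one of $u^r,u^\theta,u^z$ tends to zero as $r\to\infty$, then $\Bu=(C_1,C_2,0)$.
\item[(ii)] If $\Bu$ is axisymmetric and $|\Bu|=o(r)$, then $\Bu\equiv0$. The same is true if only $u^r$ or $u^\theta$ is axisymmetric and $|\Bu|=O(r^\nu)$ with $\nu<1$.
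\end{enumerate}
\end{theorem}

Part (i) removes the symmetry assumption of \cite{Pan} and weakens the condition $ru^r\to0$ of \cite[Theorem 1.2]{HWX} to $u^r\to0$ in the full slip case. Part (ii) supplies the case of zero friction, which is excluded in \cite[Theorem 1.3]{HWX}.

One expects every bounded steady flow in $\R^2\times\mathbb T$ to be constant. We do not prove this. In particular, Theorem \ref{th2} does not cover flows whose axial velocity has a nonzero limit. We also do not know whether the classification in Theorem \ref{th1}(i) holds for all flows with linear growth.

We describe the ideas of the proofs. As in \cite{LRZ,BGWX,HWX}, symmetry enters through the identity $\overline{u^r}=0$. It makes the radial energy flux quadratic in $\Bu-\bu$, which satisfies a Poincar\'e inequality. In place of the Saint-Venant estimates of \cite{BGWX,HWX}, we weight the energy by backward heat kernels, a device familiar from \cite{GK,Poon}. A superposition of these weights keeps the sharp Gaussian spectral gap and varies slowly enough to absorb the flux.

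For Theorem \ref{th2} we play two maximum principles against each other. The head pressure $Q=P+\frac12|\Bu|^2$ is a subsolution (cf.\ \cite{GW}), so for a nonconstant flow its supremum is approached only at infinity. Far from the axis, however, the flow is almost planar. For a planar flow with stream function $\psi$ and vorticity $\zeta$, Amick \cite{Amick} observed that $Q-\zeta\psi$ is monotone along the level curves of $\zeta$. This pushes the supremum of $Q$ back into a bounded set. We prove a version of this fact which is stable under errors, and we show that the three-dimensional errors are small relative to $\sup Q-Q$.

Section \ref{Sec2} contains notation and elementary lemmas. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{Sec3}, \ref{Sec4} and \ref{Sec5}, respectively. A weighted estimate for the pressure is proved in the appendix.

\section{Preliminaries}\label{Sec2}

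We write $\Bx_h=(x_1,x_2)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $B_R=\{|\Bx_h|\le R\}\subset\R^2$. For a function $f$ on $\Omega$, let $\overline f=\int_0^1f\,dz$ and $\widetilde f=f-\overline f$. Then
\begin{equation}\label{poincare}
4\pi^2\,\overline{|\widetilde f|^2}\le\overline{|\partial_zf|^2}.
\end{equation}
If a function $f$ on $\R^2$ or $\Omega$ vanishes for $r\le1$, then $|f|^2\le\ln r\int_1^r|\partial_sf|^2s\,ds$ on each ray. Hence
\begin{equation}\label{hardy}
\|r^{-2}f\|_{L^2}\le C\|\nabla f\|_{L^2}.
\end{equation}

\begin{lemma}\label{Lmean}
Let $\Bu$ be a smooth divergence free field on $\Omega$. If $\Bu$ is helically symmetric, then $\bu$ is axisymmetric. If $\overline{u^r}$ or $\overline{u^\theta}$ is axisymmetric, then $\overline{u^r}=0$ and $\partial_\theta\overline{u^\theta}=0$.
\end{lemma}

\begin{proof}
Averaging the definition of helical symmetry gives $\bu(R_\vartheta\Bx)=R_\vartheta\bu(\Bx)$. The second assertion follows from $\partial_r(r\overline{u^r})+\partial_\theta\overline{u^\theta}=0$ and $\int_0^{2\pi}\overline{u^r}\,d\theta=0$.
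\end{proof}

If $\Bu$ is periodic, then so is $\nabla P$. Thus $P=p+\beta(t)z$ with $p$ periodic. The next lemma is proved in the appendix. It makes no assumption on the growth of the pressure.

\begin{lemma}\label{Lpres}
There are absolute constants $\delta_0,C>0$ with the following property. Let $(\Bu,P)$ be a smooth solution of \eqref{NS}, where $\Bu$ has period $1$ in $z$ and grows at most polynomially in $r$, locally uniformly in $t$. Let $\rho(\Bx_h)>0$ be smooth and bounded, with $|\nabla\rho|+|\nabla^2\rho|\le\delta_0\rho$. Then at each time
\[
\int_\Omega\rho^2|\widetilde p|^2\,d\Bx\le C\int_\Omega\rho^2\Big(\sup_z|\Bu|\Big)^2|\tu|^2\,d\Bx .
\]
\end{lemma}

By the interior estimates for the Stokes system \cite[Section IV.4]{Galdi}, a bounded solution of \eqref{SNS} in $\R^3$ has bounded derivatives of all orders. If it is periodic, then $\beta=\Delta\overline{u^z}-\dv\overline{u^z\Bu}$, and averaging over large discs gives $\beta=0$. So $P$ is periodic, as observed in \cite{BGWX}. The following lemma uses the argument given for planar flows in \cite{KNSS}.

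\begin{lemma}\label{Lone}
Let $\Bu$ be a bounded smooth solution of \eqref{SNS} in $\Omega$. If one of $u^r,u^\theta,u^z$ tends to zero as $r\to\infty$, then so does $\nabla\Bu$.
\end{lemma}

\begin{proof}
Translates of $\Bu$ to points tending to infinity converge, along a subsequence, in $C^\infty_{\rm loc}$. The limit is a bounded solution $\Bv$ in $\R^3$ which is orthogonal to a fixed direction. It suffices to show that $\Bv$ is constant.

Rotate so that $v^3=0$. Then $\zeta=\partial_1v^2-\partial_2v^1$ solves $\Delta\zeta-\Bv\cdot\nabla\zeta=0$. If $m=\sup|\zeta|>0$, the strong maximum principle shows that some limit of translates of $\Bv$ has $\zeta\equiv m$ or $\zeta\equiv-m$. Its circulation on horizontal circles of radius $R$ is $\pm m\pi R^2$, which is impossible for a bounded field. Hence $\zeta=0$. So $\Bv$ is harmonic on each horizontal plane and depends only on $x_3$. The curl of \eqref{SNS} now gives $\partial_3^3\Bv=0$, and $\Bv$ is constant.
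\end{proof}

\begin{lemma}\label{Linterp}
If $f\ge0$ has Lipschitz constant $\Lambda$ on $B_R$ and vanishes on $B_{R/4}$, then
\[
\max_{B_R}f^4\le C\Lambda^2R^2\int_{B_R}|\nabla f|^2\,d\Bx_h .
\]
\end{lemma}

\begin{proof}
Let $m=\max_{B_R}f$, so that $m\le\Lambda R$. Then $f\ge m/2$ on a subset of $B_R$ of area at least $c(m/\Lambda)^2$. Combine this with the Poincar\'e inequality $\int_{B_R}f^2\le CR^2\int_{B_R}|\nabla f|^2$.
\end{proof}

\section{Helically Symmetric Flows}\label{Sec3}

We prove the two parts of Theorem \ref{th1} together. Put
\[
\begin{aligned}
&k=2,\quad \nu=1,\quad \mathcal K=\operatorname{span}\{r\Be_\theta,\Be_z\}&&\text{in case (i)},\\
&k=1,\quad \mathcal K=\operatorname{span}\{\Be_z\}&&\text{in case (ii)},
\end{aligned}
\]
and let $\gamma=(k-\nu)/2\in(0,\frac12]$. In this section $c$ and $C$ depend only on $k$ and $\gamma$.

\begin{proof}[Proof of Theorem \ref{th1}]
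There are three steps.

\emph{Step 1. Set up.} Let $T=T_0-t$ and $\ell=(T+r^2)^{1/2}$. For all sufficiently large $T_0\ge1$ one has
\begin{equation}\label{ubound}
|\Bu|\le\varepsilon\ell\qquad\text{and}\qquad|\Bu|\le C_0\ell^\nu .
\end{equation}
Here $\varepsilon=2\varepsilon_0$ in case (i), while in case (ii) any $\varepsilon>0$ can be prescribed.

Fix $s>0$ and set
\[
\sigma=T+s,\qquad\Gamma=\frac1{4\pi\sigma}e^{-r^2/4\sigma},
\]
so that $\partial_t\Gamma+\Delta\Gamma=0$. Let $\BA=a(t)r\Be_\theta+b(t)\Be_z$ be the orthogonal projection of $\Bu(\cdot,t)$ onto $\mathcal K$ in $L^2(\Omega;\Gamma\,d\Bx)$. Testing \eqref{NS} with the divergence free fields $\Gamma r\Be_\theta$ and $\Gamma\Be_z$ shows that $a$ and $b$ are $C^1$. By \eqref{ubound}, $|a|\le C\varepsilon$ and $|b|\le C\varepsilon\sqrt\sigma$. Thus $\Bv=\Bu-\BA$ satisfies
\begin{equation}\label{vbound}
|\Bv|\le C\varepsilon(\sqrt\sigma+r),\qquad I_s(T):=\int_\Omega|\Bv|^2\Gamma\,d\Bx\le CC_0^2\sigma^\nu .
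\end{equation}

The equation for $\Bv$ is
\[
\partial_t\Bv-\Delta\Bv+(\Bu\cdot\nabla)\Bv+\nabla p=-(\partial_t\BA+\beta\Be_z)-(\Bv\cdot\nabla)\BA+a^2r\Be_r .
\]
Multiply it by $\Gamma\Bv$ and integrate over $\Omega$. The three terms on the right contribute nothing. Indeed, the first belongs to $\mathcal K$, the matrix $\nabla\BA$ is antisymmetric, and $\overline{v^r}=\overline{u^r}=0$ by Lemma \ref{Lmean}. Since $u^r=\widetilde{u^r}$ and $\widetilde\Bv=\tu$, we obtain
\begin{equation}\label{energy}
\frac{dI_s}{dT}=2\int_\Omega|\nabla\Bv|^2\Gamma\,d\Bx+\int_\Omega\Big(\overline\Bv\cdot\tu+\frac12|\tu|^2+\widetilde p\Big)\widetilde{u^r}\,\frac r\sigma\,\Gamma\,d\Bx .
\end{equation}
To justify \eqref{energy}, in a form integrated in time, multiply $\Gamma$ by a radial cut-off function first. The average $\overline p$ drops out for every radial weight. After integration by parts, the terms with derivatives of the cut-off contain only $\Bu$, $\Bv$ and $\widetilde p$. They vanish in the limit by \eqref{ubound}, \eqref{vbound} and Lemma \ref{Lpres}.

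\emph{Step 2. The spectral gap.} In $L^2(\R^2;\Gamma\,d\Bx_h)$, the Hermite polynomials of degree $n$ are eigenfunctions of $-\Delta+\frac{\Bx_h}{2\sigma}\cdot\nabla$ with eigenvalue $\frac n{2\sigma}$. We claim that each Cartesian component of $\overline\Bv$ is orthogonal to the polynomials of degree less than $k$.

By Lemma \ref{Lmean}, the horizontal part of $\overline\Bv$ has the form $g(r,t)\Be_\theta$, so it is orthogonal to constants. So is $\overline{v^z}$, by the choice of $b$. In case (i), $\overline{v^z}$ is radial and hence orthogonal to $x_1$ and $x_2$. The components of $g\Be_\theta$ are then orthogonal to $x_1$ and $x_2$ as well, because $\int gr\Gamma\,d\Bx_h=0$ by the choice of $a$. This proves the claim.

Together with \eqref{poincare}, the claim gives
\[
2\int_\Omega|\nabla\Bv|^2\Gamma\ge\frac k\sigma\int_\Omega|\overline\Bv|^2\Gamma+8\pi^2\int_\Omega|\tu|^2\Gamma\ge\frac k\sigma I_s+4\pi^2\int_\Omega|\tu|^2\Gamma .
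\]
By \eqref{vbound} and \eqref{energy}, it follows that
\begin{equation}\label{diffineq}
\frac d{dT}\big(\sigma^{-k}I_s\big)\ge\int_\Omega\Big[4\pi^2|\tu|^2-\frac{Cr}\sigma\Big(\varepsilon(\sqrt\sigma+r)|\tu|^2+|\tu||\widetilde p|\Big)\Big]\sigma^{-k}\Gamma\,d\Bx .
\end{equation}

\emph{Step 3. The monotone quantity.} Define
\[
Y(T)=\int_0^\infty(T+s)^{-k}I_s(T)\,s^{\gamma-1}\,ds,\qquad\phi=\ell^{2(\gamma-k-1)} .
\]
Since $\nu-k=-2\gamma$, the bounds \eqref{ubound} and \eqref{vbound} give
\begin{equation}\label{Ydecay}
0\le Y(T)\le CC_0^2T^{-\gamma},\qquad\int_\Omega\phi|\Bu|^2\,d\Bx\le CC_0^2T^{-\gamma}.
\end{equation}
Integrating only over $\ell^2<s<2\ell^2$, we find
\[
\int_0^\infty\sigma^{-k}\Gamma s^{\gamma-1}\,ds\ge c\phi .
\]
On the other hand, $\sigma^{-k-1}\Gamma\le C(\sigma+r^2)^{-k-2}$ and $\sigma+r^2=\ell^2+s$. Therefore
\[
\int_0^\infty r(\sqrt\sigma+r)\sigma^{-k-1}\Gamma s^{\gamma-1}\,ds\le C\phi,\qquad
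\int_0^\infty r\sigma^{-k-1}\Gamma s^{\gamma-1}\,ds\le C\frac\phi\ell .
\]
For large $T_0$, Lemma \ref{Lpres} applies with $\rho=\phi^{1/2}\ell^{-1}$ and yields
\[
\int_\Omega\frac\phi\ell|\tu||\widetilde p|\,d\Bx\le C\varepsilon\int_\Omega\phi|\tu|^2\,d\Bx .
\]
Now integrate \eqref{diffineq} against $s^{\gamma-1}\,ds\,dT$. For $T_0\le T_1<T_2$ this gives
\[
Y(T_2)-Y(T_1)\ge(c-C\varepsilon)\int_{T_1}^{T_2}\!\!\int_\Omega\phi|\tu|^2\,d\Bx\,dT .
\]
Choose $\varepsilon\le c/C$. In case (i) this fixes the absolute constant $\varepsilon_0$. Then $Y$ is nondecreasing, and \eqref{Ydecay} forces $Y\equiv0$.

Hence $\Bu(\cdot,t)\in\mathcal K$ for every $t\le0$. Taking the curl of \eqref{NS} shows that the coefficient of $r\Be_\theta$ does not depend on $t$. It vanishes if $|\Bu|=o(r)$, which gives the last assertion of the theorem.
\end{proof}

\section{Periodic Flows without Symmetry}\label{Sec4}

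In this section we prove Theorem \ref{th2}. By Lemma \ref{Lone}, condition (a) implies condition (b), so we assume (b). Let
\[
\Bo=\curl\Bu,\qquad Q=P+\tfrac12|\Bu|^2,\qquad L=\Delta-\Bu\cdot\nabla .
\]
The system \eqref{SNS} gives
\begin{equation}\label{head}
\nabla Q=\Bu\times\Bo-\curl\Bo,\qquad LQ=|\Bo|^2 .
\end{equation}
Write $\bu=(\BV,w)$, where $\BV=\nabla^\perp\psi$ and $\psi(0)=0$, and put
\[
\zeta=\Delta\psi,\qquad H=\overline Q-\tfrac12w^2,\qquad(\BF,F^3)=\overline{\tu\times\Bo}.
\]
Then $\overline\Bo=(\partial_2w,-\partial_1w,\zeta)$. The horizontal part of the average of the first identity in \eqref{head} is
\begin{equation}\label{planar}
\nabla H=\zeta\nabla\psi+\nabla^\perp\zeta+\BF\qquad\text{in }\R^2 .
\end{equation}
The vertical part and the curl of \eqref{planar} are
\begin{equation}\label{wzeta}
\Delta w-\BV\cdot\nabla w=-F^3,\qquad\Delta\zeta-\BV\cdot\nabla\zeta=\partial_2F^1-\partial_1F^2 .
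\end{equation}

\subsection{A planar maximum principle}
The following proposition concerns only the relation \eqref{planar}. It is essential that $R_*$ does not depend on $\lambda$.

\begin{pro}\label{Pmax}
For $K\ge1$ and $\mu>0$ there is $R_*=R_*(K,\mu)\ge2$ with the following property. Let $\psi,H,\BF$ be smooth on $\R^2$ and satisfy \eqref{planar}, where $\zeta=\Delta\psi$ tends to zero at infinity, $\psi(0)=0$ and $|\nabla\psi|\le K$. Let $R\ge R_*$, $\lambda>0$ and $m=\max_{B_R}H$. Suppose that
\begin{equation}\label{hyp}
|\zeta|+|\nabla\zeta|\le K\lambda r\qquad\text{and}\qquad|\BF|\le K\lambda e^{-\mu r}
\end{equation}
on the set $S=\{r\ge R,\ H\ge m-\lambda r\}$. Then $\max_{B_{2R}}H\le m+\lambda/R$.
\end{pro}

\begin{proof}
We may assume $m=0$. Constants $C$ depend only on $K$ and $\mu$, and $R_*$ is enlarged when necessary. Note that $|\psi|\le Kr$. Put
\[
a=\lambda R^{-6},\qquad c_0=(2KR+1)a .
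\]

\emph{Step 1. The level set $\{\zeta=a\}$.} We show that
\begin{equation}\label{level}
H-a\psi<c_0\qquad\text{on }\{\zeta=a\}.
\end{equation}
Amick's function $\Theta=H-\zeta\psi$ satisfies
\begin{equation}\label{amick}
\nabla\Theta=\nabla^\perp\zeta-\psi\nabla\zeta+\BF .
\end{equation}
For $j\ge0$ let $R_j=2^jR$ and
\[
\Sigma_j=(a-2^{-j}a,\,a+2^{-j}a)\times(c_0-2^{-j}a,\,\infty),\qquad E_j=\{(\zeta,\Theta)\in\Sigma_j\}.
\]
A point violating \eqref{level} lies in every $E_j$. So it suffices to prove that $E_j\cap B_{R_j}=\emptyset$ for all $j$. This holds for $j=0$, since $\Theta\le2KRa=c_0-a$ on $B_R\cap\{0<\zeta<2a\}$.

Assume that it holds for some $j$. On $E_j$ we have $H=\Theta+\zeta\psi\ge-2aKr\ge-\lambda r$, so $E_j\subset S$. Let $\phi_1,\phi_2\ge0$ be smooth and compactly supported in the first and second factor of $\Sigma_j$, and let $\Phi_2$ be a primitive of $\phi_2$. The field $\phi_1(\zeta)\Phi_2(\Theta)\nabla^\perp\zeta$ has compact support, because $\zeta\to0$. Integrating its divergence and using \eqref{amick}, we get
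\[
\int_{\R^2}\phi_1(\zeta)\phi_2(\Theta)\big(|\nabla\zeta|^2+\BF\cdot\nabla^\perp\zeta\big)\,d\Bx_h=0 .
\]
Apply the Cauchy-Schwarz inequality and let $\phi_1,\phi_2$ increase to $1$ on their intervals. This gives
\begin{equation}\label{small}
\int_{E_j}|\nabla\zeta|^2\le\int_{E_j}|\BF|^2\le C\lambda^2e^{-\mu R_j}.
\end{equation}

The function $f=\operatorname{dist}\big((\zeta,\Theta),\R^2\setminus\Sigma_j\big)$ vanishes outside $E_j$, and in particular on $B_{R_j}$. Almost everywhere on $E_j\cap B_{R_{j+1}}$,
\[
|\nabla f|\le CR_j|\nabla\zeta|+|\BF|\le C\lambda R_j^2 .
\]
By \eqref{small} and Lemma \ref{Linterp}, $f^4\le C\lambda^4R_j^8e^{-\mu R_j}$ on $B_{R_{j+1}}$. If $R_*$ is large, independently of $j$, we conclude that $f<\frac12\lambda R_j^{-6}\le2^{-j-1}a$ there. Since $f\ge2^{-j-1}a$ on $E_{j+1}$, the induction is complete.

\emph{Step 2. The set $\{|\zeta|\ge a\}$.} Now let $f=(H-a\psi-c_0)_+$ on $\{\zeta>a\}$, and $f=0$ elsewhere. By \eqref{level}, $f$ is Lipschitz with compact support. It vanishes on $B_R$, and $\{f>0\}\subset S$. With $\BV=\nabla^\perp\psi$, the relation \eqref{planar} gives
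\[
(\Delta-\BV\cdot\nabla)(H-a\psi)=\zeta(\zeta-a)+\dv\BF-\BV\cdot\BF .
\]
Multiply by $f$ and integrate. Since $\zeta(\zeta-a)f\ge0$, we obtain from \eqref{hardy}
\[
\|\nabla f\|_{L^2}^2\le\int_S|\BF|\big(|\nabla f|+Kf\big)\le C\lambda e^{-\mu R/2}\|\nabla f\|_{L^2}.
\]
Also $|\nabla f|\le C\lambda R$ on $B_{4R}$, by \eqref{planar} and \eqref{hyp}. Lemma \ref{Linterp} gives $f^4\le C\lambda^4R^4e^{-\mu R}\le a^4$ on $B_{4R}$. Hence
\begin{equation}\label{big}
H\le c_1:=(6KR+2)a
\end{equation}
on $B_{4R}\cap\{\zeta\ge a\}$. The hypotheses are preserved if we reflect in the $x_1$-axis and change the sign of $\psi$. This changes the sign of $\zeta$, so \eqref{big} holds on $B_{4R}\cap\{|\zeta|\ge a\}$.

\emph{Step 3. The set $\{|\zeta|<a\}$.} Finally let $f=(H-c_1)_+$, which vanishes on $B_R$. By Step 2, the set $\{f>0\}\cap B_{4R}$ lies in $S\cap\{|\zeta|<a\}$. On this set $|\BF|\le a$ and $|\nabla f|\le C\lambda R$. Let $\chi$ be a smooth cut-off function supported in $B_{4R}$, equal to $1$ on $B_{2R}$, with $|\nabla\chi|\le1$. Since $\int\nabla f\cdot\nabla^\perp(\chi^2\zeta)=0$, the relation \eqref{planar} yields
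\[
\int\chi^2|\nabla f|^2=\int\nabla f\cdot\big(\chi^2\zeta\nabla\psi+\chi^2\BF-\zeta\nabla^\perp\chi^2\big)\le CaR\,\|\chi\nabla f\|_{L^2}.
\]
By Lemma \ref{Linterp}, $f^4\le C\lambda^2a^2R^6=C\lambda^4R^{-6}$ on $B_{2R}$. Therefore $H\le c_1+C\lambda R^{-3/2}\le\lambda/R$ on $B_{2R}$.
\end{proof}

\subsection{Estimates at far field}
We return to the flow $\Bu$. From now on constants may depend on $\Bu$.

\begin{lemma}\label{Ldecay}
There is $\mu>0$ such that $|\tu|+|\nabla\tu|\le Ce^{-\mu r}$. Moreover, $\nabla\Bu\to0$ and $Q-H\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
For $0<\delta<1$ and $N\ge1$ let
\[
\rho=\big(e^{-\delta\sqrt{1+r^2}}+e^{\delta\sqrt{1+r^2}-N}\big)^{-1}.
\]
This weight decays exponentially, and $|\nabla\rho|+|\nabla^2\rho|\le C\delta\rho$ uniformly in $N$. Multiply \eqref{SNS} by $\rho^2\tu$ and integrate. For small $\delta$, Lemma \ref{Lpres} gives
\[
\begin{aligned}
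\int_\Omega\rho^2\big(|\nabla\tu|^2+\tu\cdot\D(\bu)\tu\big)
&=\int_\Omega\Big(\frac12|\tu|^2(\Delta\rho^2+\Bu\cdot\nabla\rho^2)+\widetilde P\,\tu\cdot\nabla\rho^2\Big)\\
&\le C\delta\int_\Omega\rho^2|\tu|^2 .
\end{aligned}
\]
By (b), there are $c>0$ and $R_0$ such that $|\D(\bu)|\le4\pi^2-2c$ for $r\ge R_0$. Fix $\delta$ with $C\delta\le c$. Then \eqref{poincare} shows that
\[
c\int_\Omega\rho^2|\tu|^2\le C\int_{\{r<R_0\}}\rho^2|\tu|^2 .
\]
Letting $N\to\infty$, we get $e^{\delta r}\tu\in L^2(\Omega)$. All derivatives of $\Bu$ are bounded, so interpolation gives the pointwise decay.

In particular $u^z\to0$. Lemma \ref{Lone} yields $\nabla\Bu\to0$, and $\nabla^2\Bu\to0$ by interpolation. Thus $\partial_zQ\to0$ by \eqref{head}, and $Q-H=\widetilde Q+\frac12w^2\to0$.
\end{proof}

The function $\sup Q-Q$ might decay faster than $e^{-\mu r}$. For this reason we also need to compare the vorticity with a positive solution of $LG=0$. Let $G_N$ solve $LG_N=0$ in $\{1<r<N\}$, with $G_N=1$ at $r=1$ and $G_N=0$ at $r=N$. As $N\to\infty$, these functions increase to a solution $G$ in $\{r>1\}$ with $0<G\le1$. For $\epsilon>0$ put $G^\epsilon=G+\epsilon$. By Harnack's inequality, the values of $G^\epsilon$ at two points of $\{r\ge2\}$ at bounded distance are comparable, uniformly in $\epsilon$.

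\begin{lemma}\label{Lcomp}
Let $R\ge6$. Suppose that $f$ is smooth in $\{r\ge R\}$, tends to zero at infinity, and satisfies $|Lf|\le Me^{-\mu r}G^\epsilon$. Then
\[
|f|\le\Big(\max_{r=R}\frac{|f|}{G}+CMe^{-\mu R/2}\Big)G^\epsilon\qquad\text{for }r\ge R,
\]
where $C$ is independent of $f$, $M$, $R$ and $\epsilon$.
\end{lemma}

\begin{proof}
Fix $N>R$. For $j\in\mathbb Z^2$ with $R-1\le|j|\le N+1$, let $\chi_j(\Bx_h)\in[0,1]$ be smooth, equal to $1$ for $|\Bx_h-j|\le1$ and to $0$ for $|\Bx_h-j|\ge2$. Let $\pi_j\ge0$ solve $-L\pi_j=\chi_j$ in $\{1<r<N+5\}$ with zero boundary values.

Since $\Bu$ is divergence free, $\|\nabla\pi_j\|_{L^2}^2=\int\chi_j\pi_j$. By \eqref{hardy}, it follows that $\|r^{-2}\pi_j\|_{L^2}\le C|j|^2$. Interior estimates then give $\pi_j\le C|j|^4$ for $|\Bx_h-j|\le2$. By Harnack's inequality,
\[
G^\epsilon(j,0)\,\pi_j\le C|j|^4G^\epsilon
\]
on this set, and by the maximum principle the same bound holds in the whole domain. Hence, for a suitable constant $C_1$, the function
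\[
\Pi=C_1M\sum_je^{-\mu|j|}G^\epsilon(j,0)\,\pi_j
\]
satisfies $-L\Pi\ge Me^{-\mu r}G^\epsilon$ and $0\le\Pi\le CMe^{-\mu R/2}G^\epsilon$ in $\{R\le r\le N\}$. The maximum principle in this region gives
\[
|f|\le\Pi+\Big(\max_{r=R}\frac{|f|}G\Big)G+\max_{r=N}|f| .
\]
Letting $N\to\infty$ proves the lemma.
\end{proof}

\begin{lemma}\label{Lvort}
One has $|\Bo|+|\nabla\Bo|\le CG$ for $r\ge2$.
\end{lemma}

\begin{proof}
The number $M=\sup_{r\ge2}(|\Bo|+|\nabla\Bo|)/G^\epsilon$ is finite, and we must bound it independently of $\epsilon$. Below, $C_R$ and $\eta_R$ denote positive quantities independent of $\epsilon$, with $\eta_R\to0$ as $R\to\infty$. They may change from line to line.

\emph{Step 1. The average of the vorticity.} By Harnack's inequality and Lemma \ref{Ldecay}, for $r\ge2$,
\[
|\nabla w|+|\nabla\zeta|\le CMG^\epsilon,\qquad|F^3|+|\nabla\BF|\le CMe^{-\mu r}G^\epsilon .
\]
So \eqref{wzeta} gives $|Lw|+|L\zeta|\le CMe^{-\mu r}G^\epsilon$. Both $w$ and $\zeta$ tend to zero. Lemma \ref{Lcomp} yields $|w|+|\zeta|\le(C_R+\eta_RM)G^\epsilon$ for $r\ge R$. With the interior gradient estimate for $w$, we obtain
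\begin{equation}\label{meanvort}
|\overline\Bo|\le|\nabla w|+|\zeta|\le(C_R+\eta_RM)G^\epsilon\qquad\text{for }r\ge R+1 .
\end{equation}

\emph{Step 2. The oscillation of the vorticity.} The vorticity equation can be written as
\[
\Delta\Bo-(\bu\cdot\nabla)\Bo=(\tu\cdot\nabla)\Bo-(\Bo\cdot\nabla)\Bu=:\boldsymbol g .
\]
By Lemma \ref{Ldecay}, $\sup_z|\boldsymbol g|\le\eta_RMG^\epsilon$ for $r\ge R$. Let $\xi=\big(\overline{|\widetilde\Bo|^2}\big)^{1/2}$, so that $|\nabla\xi|^2\le\overline{|\nabla_{\Bx_h}\widetilde\Bo|^2}$. Multiply the equation by $\widetilde\Bo$, average, and use \eqref{poincare}. Where $\xi>0$, this gives
\[
\xi(\Delta\xi-\BV\cdot\nabla\xi)=\overline{|\nabla\widetilde\Bo|^2}-|\nabla\xi|^2+\overline{\boldsymbol g\cdot\widetilde\Bo}\ge4\pi^2\xi^2-\xi\sup_z|\boldsymbol g| .
\]
Also $|\tu\cdot\nabla\xi|\le\eta_RMG^\epsilon$. Hence $L\xi\ge4\pi^2\xi-\eta_RMG^\epsilon$ on $\{r\ge R,\ \xi>0\}$. Consequently $\xi-(C_R+\eta_RM)G^\epsilon$ has no positive interior maximum. This function is negative near infinity, and also at $r=R$ if $C_R$ is large. Therefore
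\begin{equation}\label{oscvort}
\xi\le(C_R+\eta_RM)G^\epsilon\qquad\text{for }r\ge R .
\end{equation}

\emph{Step 3. Absorption.} The vorticity solves the linear elliptic system $L\Bo+(\Bo\cdot\nabla)\Bu=0$, whose coefficients are bounded with all their derivatives. Interior estimates turn the $L^2$ bounds \eqref{meanvort} and \eqref{oscvort} into
\[
|\Bo|+|\nabla\Bo|\le(C_R+\eta_RM)G^\epsilon\qquad\text{for }r\ge R+2 .
\]
After enlarging $C_R$, this holds for all $r\ge2$. Thus $M\le C_R+\eta_RM$. Fix $R$ with $\eta_R\le\frac12$ and let $\epsilon\to0$.
\end{proof}

\subsection{The Liouville-type theorem}
We apply Proposition \ref{Pmax} twice, with different values of $\lambda$.

\begin{proof}[Proof of Theorem \ref{th2}]
Let $m(R)=\max_{B_R}H$.

\emph{Step 1. The head pressure is bounded above.} By Lemma \ref{Ldecay}, Proposition \ref{Pmax} applies with $\lambda=1$. Hence $m(2R)\le m(R)+1/R$ for all large $R$. Summing over dyadic radii shows that $H$ is bounded above. Since $Q-H\to0$, the number $q=\sup_\Omega Q$ is finite.

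\emph{Step 2. The supremum is attained.} Suppose that $h=q-Q$ is positive everywhere. By \eqref{head}, $Lh\le0$. Comparison with the functions $G_N$ gives $h\ge(\min_{r=1}h)\,G$ for $r>1$. Moreover,
\[
q-H=\overline h+\tfrac12w^2\ge\overline h>0 .
\]
Lemmas \ref{Ldecay} and \ref{Lvort} therefore imply
\[
|\zeta|+|\nabla\zeta|\le C(q-H),\qquad|\BF|\le Ce^{-\mu r}(q-H)\qquad\text{for }r\ge2 .
\]
Take $\lambda=q-m(R)>0$. On the corresponding set $S$ we have $q-H\le\lambda(1+r)$. So \eqref{hyp} holds with $\mu/2$ in place of $\mu$ and with $K$ independent of $R$. Proposition \ref{Pmax} gives
\[
q-m(2R)\ge\Big(1-\frac1R\Big)\big(q-m(R)\big)\qquad\text{for all large }R .
\]
Since $\prod_{j\ge0}\big(1-2^{-j}R^{-1}\big)>0$, it follows that $\sup H<q$. But $Q\to q$ along a sequence of points tending to infinity, and $Q-H\to0$ along that sequence. This is a contradiction.

Thus $Q$ attains its supremum. By \eqref{head} and the strong maximum principle, $Q$ is constant and $\Bo=0$. Hence $\Bu$ is a bounded harmonic field, and so it is constant.
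\end{proof}

\section{Flows in a Slab with Full Slip Boundary Conditions}\label{Sec5}

We use the reflection from \cite[Section 4]{HWX}.

\begin{proof}[Proof of Theorem \ref{th3}]
Extend $u^1,u^2,P$ evenly and $u^3$ oddly across the planes $x_3\in\mathbb Z$. By \eqref{slip}, the result is a $C^1$ weak solution of \eqref{SNS} in $\R^3$ with period $2$, and it is smooth by interior regularity. Then $\BU(\Bx)=2\Bu(2\Bx)$ is a solution in $\Omega$. Since $U^z$ is odd in $z$, we have $\overline{U^z}=0$.

(i) If the Dirichlet integral is finite, then $\nabla\BU\to0$ at infinity, because $\nabla^2\BU$ is bounded. If one cylindrical component tends to zero, the same conclusion follows from Lemma \ref{Lone}. In both cases Theorem \ref{th2}(b) shows that $\BU$ is constant. Its third component vanishes by \eqref{slip}.

(ii) The extension preserves the symmetry and growth assumptions. Theorem \ref{th1} gives $\BU=C\Be_z$, and $C=0$ by \eqref{slip}.
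\end{proof}

\section*{Appendix: Weighted Estimate for the Pressure}

\begin{proof}[Proof of Lemma \ref{Lpres}]
Let $\mathbb F=\widetilde{\Bu\otimes\Bu}$. Then $-\Delta\widetilde p=\partial_i\partial_j\mathbb F_{ij}$, and
\[
\overline{|\mathbb F|^2}\le\overline{|\Bu\otimes\Bu-\bu\otimes\bu|^2}\le4\Big(\sup_z|\Bu|\Big)^2\,\overline{|\tu|^2}.
\]
So it suffices to prove $\|\rho\widetilde p\|_{L^2}\le C\|\rho\mathbb F\|_{L^2}$.

\emph{Step 1. Truncated data.} Let $\mathbb G\in L^2(\Omega)$ be a symmetric matrix field with $\overline{\mathbb G}=0$. Let $g\in L^2(\Omega)$ be the solution of $-\Delta g=\partial_i\partial_j\mathbb G_{ij}$ with $\overline g=0$, given by the Fourier transform. Then
\[
\Delta(\rho g)=-\partial_i\partial_j(\rho\mathbb G_{ij})+2\partial_i\big(\mathbb G_{ij}\partial_j\rho+g\,\partial_i\rho\big)-\mathbb G_{ij}\partial_i\partial_j\rho-g\Delta\rho .
\]
Every term has zero average in $z$, so only frequencies of length at least $2\pi$ occur. By Plancherel's theorem,
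\[
\|\rho g\|_{L^2}\le C\|\rho\mathbb G\|_{L^2}+C\delta_0\|\rho g\|_{L^2}.
\]
For small $\delta_0$ this gives $\|\rho g\|_{L^2}\le C\|\rho\mathbb G\|_{L^2}$.

\emph{Step 2. Passage to the limit.} Fix a compact time interval $J$. Choose $n$ and then $\Lambda$ so large that $\rho_0=(\Lambda+r^2)^{-n}$ is an admissible weight and $\rho_0\mathbb F\in C(J;L^2)$. Let $p_N$ be the solution from Step 1 for $\mathbb G=\mathbb F\,\mathbf 1_{\{r<N\}}$. By Step 1, $\rho_0p_N$ converges in $C(J;L^2)$ to a limit $\rho_0p_*$. Then $-\Delta p_*=\partial_i\partial_j\mathbb F_{ij}$ and $\overline{p_*}=0$. By Fatou's lemma, $\|\rho p_*\|_{L^2}\le C\|\rho\mathbb F\|_{L^2}$ for every admissible $\rho$.

\emph{Step 3. Identification.} Let $\eta(t)$ be smooth and supported in the interior of $J$. The function $f=\int\eta(\widetilde p-p_*)\,dt$ is harmonic in $\R^3$. By \eqref{NS},
\[
\nabla\int\eta\,\widetilde p\,dt=\int\big(\eta'\tu+\eta\Delta\tu-\eta\dv\mathbb F\big)\,dt ,
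\]
which is a tempered distribution. So $\nabla f$ is harmonic and tempered, hence a polynomial. It is periodic in $z$ with zero average, so it vanishes. Since $\overline f=0$, we get $f=0$. As $\eta$ is arbitrary, $\widetilde p=p_*$ on $J$.
\end{proof}

\end{document}
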